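\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Clearing versus Pricing in Betting on Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the two basic computational tasks in a market for bets on the ranking of $n$ candidates: clearing a call auction, and quoting prices to traders who arrive one at a time. With unlimited computation, a market maker with spread $s$ loses $O(n\log n)/s$, however many bets are offered. If $d$ bets are offered and the auction can be cleared in polynomial time, a known perturbation method gives a polynomial-time market maker who loses $O(\sqrt{dn\log n})/s$. We show that this larger loss cannot be avoided. Assuming that one-way functions exist, for all $A>1$ and $\epsilon>0$ we construct a language of at most $d=n^A$ fixed-reward bets whose auction can be cleared \emph{exactly in polynomial time}, but on which \emph{every} polynomial-time market maker loses at least $n^{-\epsilon}\sqrt{dn}/s$. No oracle is involved: the language and its clearing algorithm are public. The traders are efficient, and for such traders the cryptographic assumption is also necessary. The construction gives, in addition, a class of at most $2^{d^{\epsilon}}$ concepts on $d$ points for which exact empirical risk minimization takes polynomial time, while efficient online learners do essentially no better than guessing for $d^{1/2-\epsilon}$ rounds.
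\end{abstract}

\section{Introduction}

A prediction market buys information. Its operator accepts a bounded loss, informed traders collect that money by correcting the prices, and the corrected prices are the product. When the outcome is a ranking of $n$ candidates, there are too many outcomes to price one by one, so the operator lists a polynomial number of bets. This list is the betting language. It matters which languages can be operated efficiently, and how large a subsidy they then require.

Agrawal, Wang and Ye \cite{AWY} treat a language of bets on candidate-position pairs, and they use two quite different tools. They clear the call auction by \emph{optimization}, namely bipartite matching. They extend its prices to a maximum entropy distribution over rankings by \emph{counting}, namely approximation of the permanent. They close by asking how the complexity of a language is related to the information that the market collects.

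We study the general form of this contrast. Hanson's logarithmic market scoring rule (LMSR), which quotes the prices of a maximum entropy distribution, needs a subsidy proportional to $\log n!$ for every language. Its prices may be intractable even when clearing is easy. But a market maker is free to replace entropy by something cheaper, and for bets on candidate-position pairs a good replacement exists. One may therefore hope that \emph{every language that can be cleared efficiently has an efficient market maker about as good as the LMSR}. We show that this is false, and we determine the exponent of the subsidy that an efficient market maker needs.

\subsection{Previous Work}

Chen, Fortnow, Nikolova and Pennock \cite{CFNP} proved that the call auction is tractable for subset bets and NP-hard for pair bets. The LMSR was introduced in \cite{Hanson}. Chen et al.\ \cite{CFLPW} showed that its prices are \#P-hard to compute even for subset bets, and gave an approximate market maker for those bets based on the learning algorithm of \cite{HW}. Singh and Vishnoi \cite{SV} showed that computing maximum entropy distributions is essentially equivalent to approximate counting. The hardness results on pricing concern one particular rule. They do not exclude the many other cost functions allowed by the framework of Abernethy, Chen and Vaughan \cite{ACV}, in which prices are obtained by convex optimization over the hull of the payoff vectors.

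Market making is closely related to online learning, with clearing in the role of empirical risk minimization (ERM). Kalai and Vempala \cite{KV} reduce online to offline linear optimization by random perturbation; see also \cite{ALST}. For $T$ rounds, a domain of $d$ points and VC dimension $k$, Haghtalab, Han, Shetty and Yang \cite{HHSY} obtain regret $O(\sqrt{T\sqrt{dk}})$ in this way. Unlimited computation gives $O(\sqrt{Tk\log d})$.

Lower bounds for such reductions have been proved in oracle models. Those of Hazan and Koren \cite{HK} and of \cite{HHSY} apply to running times below the size of the domain. Those of Attias, Hanneke and Ramaswami \cite{AHR} use an infinite domain. Recent work \cite{Sinha,Aggarwal} treats learners who see an unknown convex set through a limited number of linear optimization calls. An oracle bound leaves two possibilities open: the hard oracle may have no efficient implementation, and a learner who can read the code of an implementation may do better.

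Closest to our result is the theorem of Blum \cite{Blum}, extended to regret by Bun \cite{Bun}. Assuming one-way functions, it gives a class that is efficiently PAC learnable but not efficiently learnable online. Its domain is exponentially large, and its offline algorithm is an improper learner rather than an exact optimizer. We know of no earlier separation that holds on a domain of polynomial size for a class with an actual polynomial-time ERM algorithm.

\subsection{Our Contribution}

We prove the following results.
\begin{itemize}
\item Assuming one-way functions, for all $A>1$ and $\epsilon>0$ there is a language with at most $n^A$ fixed-reward bets that can be cleared exactly in polynomial time, and on which every efficient market maker with spread $s$ loses at least $n^{(A+1)/2-\epsilon}/s$ (Theorem~\ref{main}). The market maker need not use a cost function or quote arbitrage-free prices.
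\item The exponent is optimal for every $A$, since perturbation achieves $O(n^{(A+1)/2}\sqrt{\log n})/s$ on every language that can be cleared efficiently. The LMSR loses at most $(n\ln n)/s$. Thus the subsidy of an efficient market maker is not bounded by any fixed polynomial in that of the LMSR.
\item Polynomial-time exact ERM does not imply efficient online learning with a near-optimal mistake bound, even when the learner has time to read the whole domain (Corollary~\ref{learning}).
\item The assumption is minimal. Without one-way functions, the guarantee of the LMSR can be attained, for infinitely many $n$, against any efficiently generated list of orders (Theorem~\ref{converse}).
\end{itemize}

It is easy to make payoffs unpredictable by generating them from a secret key. The difficulty is that the clearing algorithm must then optimize exactly over all keys, for every objective, without being able to break the generator. We add outcomes, called \emph{masks}, that are easy to optimize over. They are arranged so that a key can improve on the masks only if the objective itself contains enough information to list-decode that key. The masks must also be few, because every added outcome weakens the guarantee of the LMSR. We achieve this by arranging the keys in a tree.

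Several ingredients come from earlier work. Releasing pseudorandom values in an order in which each reveals the past but not the future is the idea of \cite{Blum}. Covering the later pieces of a maximum by the earlier ones goes back to Nemirovski \cite{Nem}. Unlocking a secret by decoding resembles the fuzzy vault of Juels and Sudan \cite{JS}. Our code and its decoder are those of Parvaresh and Vardy \cite{PV}, in the form given by Guruswami, Umans and Vadhan \cite{GUV}.

\section{Background}\label{background}

A \emph{betting language} with $d$ bets is a map $\phi:\Sn\to\pmo^d$, where $\Sn$ is the set of rankings. One unit of bet $i$ pays $\phi_i(\sigma)$ if the outcome is $\sigma$. Up to an affine change of units, this is a bet with a fixed reward of \$1 on some event. For a nonempty finite set $X\subset\R^d$ and an objective $q\in\R^d$ we write
\[
V(X,q)=\max_{z\in X}\ip{q}{z}.
\]
Logarithms written $\log$ are to base 2.

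\paragraph{Call auctions}
Suppose that order $k$ asks for at most $\bar x_k$ units of a bundle $a_k\in\mathbb{Q}^d$ at limit price $\pi_k$. As in \cite{AWY}, the organizer maximizes the worst-case profit:
\begin{equation}\label{auction}
\begin{array}{lll}
\max & \pi^Tx-r &\\
\text{s.t.} & r\ge \sum_k x_k\ip{a_k}{\phi(\sigma)} & \forall \sigma\in\Sn\\
& 0\le x\le\bar x. &
\end{array}
\end{equation}
The \emph{clearing problem} is to find, given $q\in\mathbb{Q}^d$, a ranking that maximizes $\ip{q}{\phi(\sigma)}$. It is the separation problem of (\ref{auction}). If it can be solved in polynomial time, so can (\ref{auction}), by the ellipsoid method \cite{GLS}.

\paragraph{Market makers}
In round $t$ a trader names a bet $i_t$, and the market maker posts a price $p_t\in[-1,1]$. The trader then buys one unit at $p_t+s/2$ (we write $\xi_t=1$) or sells one unit at $p_t-s/2$ (we write $\xi_t=-1$). The number $s\in(0,1]$ is the \emph{spread}. The loss of the market maker at the outcome $\sigma$ is
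\begin{equation}\label{loss}
\sum_t\Big(\xi_t\big(\phi_{i_t}(\sigma)-p_t\big)-\frac s2\Big).
\end{equation}
A market maker whose bid and ask lie in $[-1,1]$ and differ by at most $s$ loses at least (\ref{loss}), with $p_t$ the midpoint. So our lower bound covers all such market makers, including those defined by cost functions. The following guarantees are standard \cite{Hanson,ACV,KV,ALST}.

\begin{lemma}\label{upper}
Let $\phi$ be any language with $d$ bets.
\begin{enumerate}
\item[(a)] The LMSR with spread $s$ loses at most $(\ln n!)/s$ at every outcome.
\item[(b)] If evaluating $\phi$ and clearing take polynomial time, then a randomized market maker with spread $s$, using time polynomial in $n$, $d$, $1/s$ and the number of rounds, has expected worst-case loss at most $2\sqrt{2d\ln n!}/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A proof in our normalization is in the appendix.
\end{proof}

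\paragraph{One-way functions}
We call an algorithm \emph{efficient} if it is given by a family of randomized circuits of polynomial size. A \emph{one-way function} is a family of functions, computed by polynomial-size circuits, that no efficient algorithm inverts on a uniform input with more than negligible probability. If one exists, then there are pseudorandom generators of any polynomial stretch \cite{HILL}. These are maps, computed by polynomial-size circuits, whose output on a uniform seed no efficient algorithm distinguishes from a uniform string with more than negligible advantage.

\section{Masks and Keys}\label{masks}

In this section we build small sets of payoff vectors that are easy to optimize over, and that are at least as good as every key that cannot be decoded from the objective.

Fix an integer $\ell\ge2$, and let $J$ be a sufficiently large power of two. Here and in Section~\ref{clearing}, ``polynomial'' means polynomial in $J$ and in the bit length of the objective. Exponents and hidden constants may depend on $\ell$. Put
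\[
\kappa=\big\lceil J^{1/(4\ell^2)}\big\rceil,\qquad \nu=4\ell^2(4\ell+3),\qquad R=\nu\kappa^2,
\]
and let $Q$ be the largest power of two that is at most $J^{1+1/\ell}$. Let $m_h=(JQ)^h$ for $0\le h\le\ell$. Then
\begin{equation}\label{params}
m_\ell\le J^{2\ell+1},\qquad \kappa^\nu\ge J^{4\ell+3},\qquad R^\ell=O\big(J^{1/(2\ell)}\big).
\end{equation}

\subsection{Random embeddings}

An \emph{embedding} $E:\pmo^m\to\pmo^{mQ}$ is specified by a map $\pi:[m]\to[Q]$ and a vector of signs $w\in\pmo^{[m]\times[Q]}$. It is defined by
\[
E(y)_{x,r}=\begin{cases} w_{x,r}\,y_x & \text{if } r=\pi(x),\\ w_{x,r} & \text{otherwise.}\end{cases}
\]
A \emph{random embedding} has $\pi$ and $w$ uniform and independent. The \emph{pull-back} of an objective $q\in\R^{mQ}$ is the vector $E^*q\in\R^m$ with entries $w_{x,\pi(x)}q_{x,\pi(x)}$. We have
\begin{equation}\label{pullback}
\ip{q}{E(y)}=\ip{E^*q}{y}+\text{a term that does not depend on } y.
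\end{equation}

The first lemma says that after a random embedding, a set of $2^Q$ vectors is hardly more likely to score well than a single random vector.

\begin{lemma}\label{embed}
Let $M\subseteq\pmo^m$ be nonempty with $|M|\le2^Q$, and let $q\in\R^{mQ}$ and $\theta\in\R$. Suppose that at most a fraction $\eta$ of the vectors $z\in\pmo^{mQ}$ satisfy $\ip qz>\theta$. Then a random embedding satisfies $V(E(M),q)>\theta$ with probability at most $2\sqrt\eta$.
\end{lemma}
\begin{proof}
The proof uses hypercontractivity and is given in the appendix.
\end{proof}

A union bound turns this into a statement about all objectives at once.

\begin{lemma}\label{table}
Let $M$ be as above, let $D=mQ\ge2$, and let $\Sigma$ be a finite alphabet. Independently draw a random embedding $E_a$ for each $a\in\Sigma$, and a list $B$ of $48D^2|\Sigma|^2$ uniform vectors from $\pmo^D$. With probability at least $1-2^{-D}$, the following holds for every $q\in\R^D$: fewer than $3D^2$ symbols $a$ satisfy
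\[
V(E_a(M),q)>V(B,q).
\]
\end{lemma}
\begin{proof}
The proof is in the appendix.
\end{proof}

Neither the dimension $D$ nor the bound $3D^2$ depends on $|\Sigma|$. We can therefore use a very large polynomial alphabet without adding any bets.

\subsection{Encoding the keys}

Let $\F$ be the field with $J$ elements, identified with $[J]$, and let $\Sigma=\F^\nu$. Fix an irreducible polynomial $I\in\F[Y]$ of degree $\kappa$. A \emph{key} is a polynomial $u\in\F[Y]$ of degree less than $\kappa$, or equivalently a string of $\lambda=\kappa\log J$ bits. Put $u^{[r]}=u^{\kappa^r}\bmod I$. The Parvaresh--Vardy codeword of $u$ consists of the $J$ symbols
\[
c_j(u)=\big(u^{[0]}(j),\dots,u^{[\nu-1]}(j)\big)\in\Sigma,\qquad j\in\F.
\]

\begin{lemma}[\cite{PV,GUV}]\label{pv}
Given $\cL\subseteq\Sigma$ with $|\cL|<\kappa^\nu$, one can compute in deterministic polynomial time a list that contains every key $u$ such that $c_j(u)\in\cL$ for more than $R$ values of $j$.
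\end{lemma}
\begin{proof}
The short argument is recalled in the appendix.
\end{proof}

\subsection{The masks}

We define sets $M_h\subseteq\pmo^{m_h}$, starting from $M_0=\pmo$. For $1\le h\le\ell$ let $D_h=Qm_{h-1}$. As in Lemma~\ref{table}, draw embeddings $E_{h,a}:\pmo^{m_{h-1}}\to\pmo^{D_h}$ for $a\in\Sigma$, and a list $B_h\subseteq\pmo^{D_h}$. We split a vector $z$ of length $m_h$ into $J$ blocks $z_1,\dots,z_J$ of length $D_h$.

\begin{definition}
The \emph{mask} $M_h$ is the set of vectors in which every block lies in $B_h$, except for at most $R$ blocks, each of which lies in $E_{h,a}(M_{h-1})$ for some $a\in\Sigma$. The \emph{expansion} of a key $u$ is the product set
\[
X_h(u)=\prod_{j=1}^J E_{h,c_j(u)}(M_{h-1}).
\]
\end{definition}

An element of $M_h$ can be described by $\mu_h$ bits, where $\mu_0=1$ and
\[
\mu_h= J\big(1+\lceil\log|B_h|\rceil\big)+R\big(\log|\Sigma|+\mu_{h-1}\big).
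\]
Since $\log|B_h|$ and $\log|\Sigma|$ are $O(\log J)$, we get $\mu_h=O(R^\ell J\log J)$. By (\ref{params}), $\mu_h\le Q$ for large $J$. In particular $|M_h|\le2^Q$, whatever the random choices were.

Lemma~\ref{table} therefore applies at each height $h$, with $M=M_{h-1}$ and with the lower heights fixed. We call the collection of all $E_{h,a}$ and $B_h$ the \emph{table}, and we call it \emph{good} if the conclusion of the lemma holds at every height. The table has polynomial size and is good with probability at least $1-\ell2^{-J}$. From now on we fix a good table, which is public.

\begin{lemma}\label{decode}
Given $h\le\ell$ and a rational objective $q$ of length $m_h$, one can compute in deterministic polynomial time
\begin{enumerate}
\item[(a)] $V(M_h,q)$ and the description of a maximizer;
\item[(b)] for $h\ge1$, a list $\mathrm{Dec}_h(q)$ that contains every key $u$ with $V(X_h(u),q)>V(M_h,q)$.
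\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $h=0$ is trivial. For $h\ge1$ and each block $j$, compute $V(B_h,q_j)$ by enumeration. For each $a\in\Sigma$, compute $V(E_{h,a}(M_{h-1}),q_j)$ recursively, using (\ref{pullback}). The gain of block $j$ is the largest of the latter values minus the former. Use an embedded mask in the $R$ blocks of largest positive gain, or in all blocks of positive gain if there are fewer, and use $B_h$ elsewhere. The recursion has depth at most $\ell$ and branching $J|\Sigma|$.

(b) The same computation gives the sets
\[
\cL_j=\{a\in\Sigma:\ V(E_{h,a}(M_{h-1}),q_j)>V(B_h,q_j)\}.
\]
Let $\cL$ be their union. Since the table is good, $|\cL|<3JD_h^2\le3m_\ell^2<\kappa^\nu$ by (\ref{params}). Let $\mathrm{Dec}_h(q)$ be the list that Lemma~\ref{pv} produces from $\cL$.

If $u$ is not on this list, then $c_j(u)\in\cL_j$ for at most $R$ blocks $j$. Take a maximizer over $X_h(u)$, keep these blocks, and replace every other block by a best element of $B_h$. The value does not decrease, and the new vector lies in $M_h$.
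\end{proof}

\section{Clearing the Market}\label{clearing}

We now define the set of payoff vectors, and show how to optimize over it. Let $G:\{0,1\}^\lambda\to\{0,1\}^\lambda\times\pmo^J$ be any map given by a circuit of polynomial size. In Section~\ref{pricing} it will be a pseudorandom generator, but nothing in the present section depends on that.

\subsection{The payoff vectors}

Consider the complete $J$-ary tree of height $\ell$, with leaves at height $0$. Write $v(j)$ for the $j$th child of a node $v$. List the internal nodes in preorder as $v_1,\dots,v_N$, so that $v_1$ is the root and $N\le J^\ell$.

Given an index $i\in[N]$ and a key $u$, set $u_i=u$ and define, going backwards,
\begin{equation}\label{chain}
(u_p,y^{(p)})=G(u_{p+1}),\qquad p=i-1,\dots,1.
\end{equation}
We call $v_1,\dots,v_i$ the \emph{open} nodes, and we give $v_p$ the key $u_p$. Ancestors of open nodes are open. If $p<i$ and $v_p$ has height $1$, we call its leaves \emph{fixed}, and we give the leaf $v_p(j)$ the label $y^{(p)}_j$. Working down from the root, associate a set with each node $v$ of height $h$ that is reached:
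\[
\Lambda(v)=\begin{cases}
\prod_{j=1}^J E_{h,c_j(u_p)}\big(\Lambda(v(j))\big) & \text{if $v=v_p$ is open,}\\[2pt]
\{y\} & \text{if $v$ is a fixed leaf with label $y$,}\\[2pt]
M_h & \text{otherwise.}
\end{cases}
\]
In the last case we call $v$ a \emph{frontier} node. Let $\Lambda_i(u)\subseteq\pmo^{m_\ell}$ be the set associated with the root. The set of payoff vectors is
\[
\Omega=M_\ell\ \cup\ \bigcup_{i=1}^N\ \bigcup_{u\in\{0,1\}^\lambda}\Lambda_i(u).
\]

If an open node is neither $v_i$ nor an ancestor of $v_i$, then its whole subtree precedes $v_i$, so that subtree has no frontier node. Hence there are at most $\ell J$ frontier nodes. An element of $\Omega$ is described by the index $i$ (with $i=0$ for $M_\ell$), the single key $u$, and an element of the mask at each frontier node. This takes at most
\[
\lceil\log(N+1)\rceil+\lambda+\ell JQ\le J^4
\]
bits. We pad descriptions to length $J^4$, and let malformed strings describe a fixed element of $M_\ell$. This gives a polynomial-time map from $\{0,1\}^{J^4}$ onto $\Omega$.

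\subsection{An exact algorithm}

Let $q$ be an objective, and let $v$ be a node. Given a symbol for each edge on the path from the root to $v$, we can pull $q$ back along the path. At an edge from a node of height $h$ to its $j$th child, with symbol $a$, we keep the $j$th block and apply $E_{h,a}^*$. In $\Lambda_i(u)$, the edge from the open node $v_p$ to its $j$th child carries the symbol $c_j(u_p)$, and we write $q^v$ for the resulting pull-back to $v$. Applying (\ref{pullback}) at each open node gives
\begin{equation}\label{sum}
V(\Lambda_i(u),q)=\mathrm{const}+\sum_{v}V(\Lambda(v),q^v).
\end{equation}
The sum is over the frontier nodes and the fixed leaves, and the constant depends only on $q$ and the keys of the open nodes. By Lemma~\ref{decode}(a), we can thus optimize over any one set $\Lambda_i(u)$ in polynomial time.

\paragraph{Algorithm}
\begin{enumerate}
\item For each $i\in[N]$, let $h$ be the height of $v_i$. For every assignment of symbols to the path from the root to $v_i$, compute the pull-back $q'$ of $q$ and the list $\mathrm{Dec}_h(q')$. Let $U_i$ be the union of these lists.
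\item Optimize over $M_\ell$, and over $\Lambda_i(u)$ for every $i\in[N]$ and $u\in U_i$. Return the description of the best vector found.
\end{enumerate}

\paragraph{Running time}
The decoder is called at most $N|\Sigma|^{\ell}$ times, which is polynomial. Each call returns a list of polynomial length, and each key on a list is processed in polynomial time.

\paragraph{Correctness}
We show that a key missed in Step 1 is never needed. For a key $u$, let $u^-$ be the first component of $G(u)$, and put $\Lambda_0(\cdot)=M_\ell$.

\begin{lemma}\label{dominate}
If $i\in[N]$ and $u\notin U_i$, then $V(\Lambda_i(u),q)\le V(\Lambda_{i-1}(u^-),q)$.
\end{lemma}
\begin{proof}
By (\ref{chain}), the two sets use the same keys at $v_1,\dots,v_{i-1}$. They also use the same labels at all leaves that are fixed in $\Lambda_{i-1}(u^-)$. So we can pass from $\Lambda_{i-1}(u^-)$ to $\Lambda_i(u)$ in two steps.

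First, if $i>1$ and $v_{i-1}$ has height $1$, fix its leaves. This replaces some copies of $M_0$ by singletons, and gives a set $\Lambda'\subseteq\Lambda_{i-1}(u^-)$. Otherwise let $\Lambda'=\Lambda_{i-1}(u^-)$.

Second, open the frontier node $v_i$, of height $h$ say. All its children become frontier nodes, so its set changes from $M_h$ to $X_h(u)$. The sets at the other frontier nodes and fixed leaves are unchanged, and so are their pull-backs. Therefore
\[
V(\Lambda_i(u),q)-V(\Lambda',q)=V(X_h(u),q^{v_i})-V(M_h,q^{v_i}).
\]
Step 1 tries every assignment of symbols to the path, so $\mathrm{Dec}_h(q^{v_i})\subseteq U_i$. Since $u\notin U_i$, the right side is at most $0$ by Lemma~\ref{decode}(b).
\end{proof}

Take the least $i\ge0$ for which some $\Lambda_i(u)$ contains a maximizer over $\Omega$. If $i\ge1$, then $u\in U_i$ by Lemma~\ref{dominate}. In either case Step 2 finds a maximizer. We have proved the following.

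\begin{theorem}\label{exact}
The set $\Omega$ has dimension $m_\ell\le J^{2\ell+1}$ and is the image of $\{0,1\}^{J^4}$ under a polynomial-time map. Given a good table, the polynomial $I$ and the circuit $G$, a deterministic polynomial-time algorithm finds, for every rational $q$, the description of a vector that maximizes $\ip qz$ over $\Omega$.
\end{theorem}

\section{Pricing the Bets}\label{pricing}

\subsection{An unpredictable outcome}

Assume that one-way functions exist. Since $\lambda=J^{\Omega(1)}$, we can take $G$ to be a pseudorandom generator that is secure against circuits of size polynomial in $J$.

Draw a uniform key $u_{N+1}$, and apply (\ref{chain}) for $p=N,\dots,1$. This assigns a key to every internal node and a label to every leaf. With all internal nodes open and all leaves fixed, the root is associated with a single vector $z^*$. It lies in $\Lambda_N(u_N)\subseteq\Omega$, and its description is easily computed.

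Number the leaves $1,\dots,T$ from left to right, where $T=J^\ell$. The embeddings on the path from leaf $t$ to the root carry its label to a coordinate $i_t$ of $z^*$, and multiply it by a sign. The coordinate and the sign depend only on the keys of the ancestors of the leaf. Put
\[
b_t=z^*_{i_t},\qquad H_t=(i_1,b_1,\dots,i_{t-1},b_{t-1},i_t).
\]

\begin{lemma}\label{unpredictable}
Let $C$ be efficient, with output in $[-1,1]$, and let $b$ be an independent uniform sign. Then $\max_t|\E\,C(H_t,b_t)-\E\,C(H_t,b)|$ is negligible.
\end{lemma}
\begin{proof}
Since circuits may depend on $t$, it suffices to treat one $t$ for each $J$. Let leaf $t$ be the $j$th child of $v_p$. The pair $(u_p,y^{(p)})$ is obtained from a uniform seed by at most $N$ successive applications of $G$. Replacing the outputs of these applications by uniform strings, one at a time, shows that the pair is indistinguishable from a uniform pair.

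The key $u_p$ determines $u_1,\dots,u_{p-1}$ and $y^{(1)},\dots,y^{(p-1)}$. Hence $H_t$ is computed efficiently from $u_p$ and $y^{(p)}_1,\dots,y^{(p)}_{j-1}$. Moreover, $b_t$ equals $y^{(p)}_j$ times a sign computed from $u_p$. Replacing $(u_p,y^{(p)})$ by a uniform pair therefore changes both expectations negligibly. After the replacement, $b_t$ is uniform and independent of $H_t$, so the two expectations are equal.
\end{proof}

\subsection{Complexity of market making}

\begin{theorem}\label{main}
Assume that one-way functions exist, and fix $A>1$ and $\epsilon>0$. For every large $n$ there is a language $\phi$ on $n$ candidates, with at most $n^A$ bets and a public description of polynomial size, such that the following hold.
\begin{enumerate}
\item[(a)] Given the description, one can evaluate $\phi$ and solve the clearing problem exactly in deterministic polynomial time.
\item[(b)] Let $s=s(n)\in(0,1]$, with $1/s$ polynomially bounded. There is an efficient sampler of an outcome $\sigma$ and a list of orders, against which every efficient market maker with spread $s$ has expected loss at $\sigma$ at least
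\[
n^{(A+1)/2-\epsilon}/s
\]
for all sufficiently large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\ell\ge2$ so that $\beta=2(A-1)/\ell$ is less than $\min\{\epsilon,1\}$. Let $J$ be the largest power of two that is at most $n^{(A-1)/(2\ell)}$. Then $J^4\le n^\beta$, and $J$ and $n$ are polynomially related. Put $k=\lfloor n/J^4\rfloor$.

Reduce the lexicographic index of a ranking $\sigma$ modulo $2^{kJ^4}$, and read the result as $k$ descriptions of elements of $\Omega$. Let $\phi(\sigma)$ be the concatenation of these elements. Since $2^{kJ^4}\le2^n\le n!$, the image of $\phi$ is $\Omega^k$, and a ranking with prescribed descriptions can be found in polynomial time. The number of bets is $km_\ell\le nJ^{2\ell-3}\le n^A$. The public description consists of the table, $I$ and $G$. Applying Theorem~\ref{exact} to each of the $k$ factors proves (a).

For (b), draw $k$ independent copies of $z^*$, and let $\sigma$ be a ranking with these payoffs. Trading proceeds in $kT$ phases, which run through the copies in turn and through the leaves of each copy in order. Let $m$ be the largest odd integer that is at most $1/s^2$, so that $m\ge1/(3s^2)$. In the phase of leaf $t$ the traders place $m$ orders on bet $i_t$ of the current copy. To choose their directions $\xi_1,\dots,\xi_m$, draw $m$ uniform signs, and negate all of them if their majority differs from $b_t$.

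Let $p_1,\dots,p_m$ be the prices posted in this phase. Its contribution to (\ref{loss}) is
\[
\Big|\sum_{r=1}^m\xi_r\Big|-\frac{ms}{2}-\sum_{r=1}^m\xi_rp_r .
\]
The first term is distributed as the absolute value of a sum of $m$ uniform signs. By Khintchine's inequality its mean is at least $\sqrt{m/2}$. Since $ms\le\sqrt m$, the first two terms together have mean at least
\[
\Big(\frac1{\sqrt2}-\frac12\Big)\sqrt m\ \ge\ \frac1{9s}.
\]

For the last term, consider the algorithm $C$ that receives $(H_t,b_t)$, samples the earlier copies itself, simulates the traders and the market maker to the end of this phase, and outputs $\frac1m\sum_r\xi_rp_r$. It is efficient. If $b_t$ is replaced by an independent uniform sign, then $\xi_1,\dots,\xi_m$ are independent uniform signs, independent of the earlier history. Each $p_r$ is posted before $\xi_r$ is revealed, so $C$ then has mean $0$. By Lemma~\ref{unpredictable}, the last term has negligible mean, uniformly over the phases.

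The expected loss is thus at least $kT/(9s)-o(1)$. Finally,
\[
kT\ \ge\ \tfrac12 n^{1-\beta}\cdot2^{-\ell}n^{(A-1)/2}=2^{-\ell-1}n^{(A+1)/2-\beta},
\]
and $\beta<\epsilon$.
\end{proof}

By Lemma~\ref{upper}(b), the exponent $(A+1)/2$ cannot be increased. With $n^3$ bets, for example, the LMSR needs a subsidy of $O(n\log n)/s$. An efficient market maker needs $O(n^2\sqrt{\log n})/s$ on every language that can be cleared efficiently, and at least $n^{2-\epsilon}/s$ on some.

A single copy of $\Omega$ gives the corresponding statement about learning. Here \emph{weighted ERM} is the problem of finding a concept of least weighted error on an arbitrary labeled sample.

\begin{corollary}\label{learning}
Assume that one-way functions exist, and fix $\epsilon>0$. For infinitely many $d$ there is a class of at most $2^{d^\epsilon}$ Boolean concepts on $d$ points, with a public description of polynomial size, such that weighted ERM is solvable exactly in time $\mathrm{poly}(d)$. There is also an efficiently samplable sequence of $T\ge d^{1/2-\epsilon}$ examples, all labeled by one concept in the class, on which every online learner of size $\mathrm{poly}(d)$ makes at least $(\frac12-o(1))T$ mistakes in expectation.
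\end{corollary}
\begin{proof}
Choose $\ell\ge 2$ with $4/(2\ell+1)\le\epsilon$, and pad $\Omega$ with constant coordinates to dimension $d=J^{2\ell+1}$. Then $|\Omega|\le2^{J^4}\le2^{d^\epsilon}$ and $T=J^\ell\ge d^{1/2-\epsilon}$. Weighted ERM is linear optimization over $\Omega$, so Theorem~\ref{exact} applies. Present the examples $(i_t,b_t)$, and apply Lemma~\ref{unpredictable} to the product of the learner's prediction and the label.
\end{proof}

For comparison, the halving algorithm makes at most $d^\epsilon$ mistakes on this class.

\paragraph{\it Remark:}
The separation also holds for the proportional bets of \cite{AWY}, if only some rankings are admissible. Take $2d$ candidates, and represent $z\in\Omega$ by the ranking obtained from the identity by swapping candidates $2i-1$ and $2i$ whenever $z_i=1$. Every proportional bet is an affine function of $z$, so the auction can be cleared in polynomial time. The traders above use only the bets ``candidate $2i-1$ finishes in position $2i$''. On these bets the LMSR over admissible rankings loses $O(d^\epsilon)/s$, and every efficient market maker loses $\Omega(d^{1/2-\epsilon})/s$.

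\subsection{Necessity of the assumption}

The traders in Theorem~\ref{main} are efficient and do not look at the prices. Such traders can defeat all efficient market makers only if cryptography is possible.

\begin{theorem}\label{converse}
Suppose that one-way functions do not exist. Let $\phi$ be a family of languages evaluated by polynomial-size circuits, let $s=s(n)\in(0,1]$, and let an outcome $\sigma$ and a list of orders be drawn by an efficient sampler. Then there is an efficient market maker with spread $s$ whose expected loss at $\sigma$ is at most $(\ln n!)/s+1$ for infinitely many $n$.
\end{theorem}
\begin{proof}
The market maker posts an estimate of the conditional expected payoff, obtained by inverting the sampler. The details are in the appendix.
\end{proof}

Thus one-way functions exist if and only if the conclusion of Theorem~\ref{main} holds.

\section{Conclusion}

Efficient clearing does not lead to efficient pricing of the same quality. With unlimited computation, the subsidy is governed by the entropy of the outcome and is unaffected by the number of bets. In polynomial time it may have to grow as the square root of the number of bets, and simple perturbation already gives the best exponent that holds for all languages that can be cleared. Any better market maker, such as those known for bets on candidate-position pairs, must use more about its language than the existence of a clearing algorithm.

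Our languages are designed for the proof, their tables are chosen at random, and the degree of the clearing algorithm's running time grows as $\epsilon$ decreases. It would be interesting to find explicit tables, and to remove the factor $n^{\epsilon}$. A more basic question is whether the same gap occurs for a language whose auction is a linear program of polynomial size.

\begin{thebibliography}{99}
\small
\bibitem{ACV} J. Abernethy, Y. Chen, and J. W. Vaughan. Efficient market making via convex optimization, and a connection to online learning. \emph{ACM Trans. Economics and Computation}, 1(2), 2013.
\bibitem{ALST} J. Abernethy, C. Lee, A. Sinha, and A. Tewari. Online linear optimization via smoothing. In \emph{COLT}, 2014.
\bibitem{Aggarwal} V. Aggarwal. Sharp oracle-regret tradeoffs for projection-free online convex optimization. arXiv:2610.00254, 2026.
\bibitem{AWY} S. Agrawal, Z. Wang, and Y. Ye. Parimutuel betting on permutations. arXiv:0804.2288, 2008.
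\bibitem{AHR} I. Attias, S. Hanneke, and A. Ramaswami. Tradeoffs between mistakes and ERM oracle calls in online and transductive online learning. arXiv:2506.00135, 2025.
\bibitem{Berlekamp} E. R. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 24, 1970.
\bibitem{Blum} A. Blum. Separating distribution-free and mistake-bound learning models over the Boolean domain. \emph{SIAM J. Comput.}, 23(5), 1994.
\bibitem{Bun} M. Bun. A computational separation between private learning and online learning. In \emph{NeurIPS}, 2020.
\bibitem{CFLPW} Y. Chen, L. Fortnow, N. Lambert, D. M. Pennock, and J. Wortman. Complexity of combinatorial market makers. In \emph{ACM EC}, 2008.
\bibitem{CFNP} Y. Chen, L. Fortnow, E. Nikolova, and D. M. Pennock. Betting on permutations. In \emph{ACM EC}, 2007.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
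\bibitem{GUV} V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.
\bibitem{HHSY} N. Haghtalab, Y. Han, A. Shetty, and K. Yang. Oracle-efficient online learning for beyond worst-case adversaries. arXiv:2202.08549, 2022.
\bibitem{Hanson} R. Hanson. Combinatorial information market design. \emph{Information Systems Frontiers}, 5(1), 2003.
\bibitem{HILL} J. H{\aa}stad, R. Impagliazzo, L. A. Levin, and M. Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.}, 28(4), 1999.
\bibitem{HK} E. Hazan and T. Koren. The computational power of optimization in online learning. In \emph{STOC}, 2016.
\bibitem{HW} D. P. Helmbold and M. K. Warmuth. Learning permutations with exponential weights. \emph{JMLR}, 10, 2009.
\bibitem{IL} R. Impagliazzo and M. Luby. One-way functions are essential for complexity based cryptography. In \emph{FOCS}, 1989.
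\bibitem{JS} A. Juels and M. Sudan. A fuzzy vault scheme. \emph{Designs, Codes and Cryptography}, 38(2), 2006.
\bibitem{KV} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. System Sci.}, 71(3), 2005.
\bibitem{Nem} A. Nemirovski. On parallel complexity of nonsmooth convex optimization. \emph{J. Complexity}, 10(4), 1994.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PV} F. Parvaresh and A. Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. In \emph{FOCS}, 2005.
\bibitem{SV} M. Singh and N. K. Vishnoi. Entropy, optimization and counting. In \emph{STOC}, 2014.
\bibitem{Sinha} M. Sinha. Lower bounds for linear-oracle online learning. arXiv:2609.38375, 2026.
\end{thebibliography}

\appendix
\begin{center}
{\bf APPENDIX}
\end{center}

\paragraph{Proof of Lemma \ref{upper}}
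Let $\Phi=\phi(\Sn)$, and let $q$ be the vector of net quantities sold so far. Suppose that $C$ is a smooth function with $C(q)\ge V(\Phi,q)$ and $\partial_i^2C\le1/b$ for all $i$. For $\xi=\pm1$ and a unit coordinate vector $e_i$,
\[
C(q+\xi e_i)-C(q)\le\xi\,\partial_iC(q)+\frac1{2b}.
\]
If the receipts in each round are at least the right side, then the total receipts are at least $C(q)-C(0)$. The payout is at most $C(q)$, so the loss is at most $C(0)$.

For (a), take $C(q)=b\ln\sum_\sigma\exp(\ip q{\phi(\sigma)}/b)$ with $b=1/s$, and post the price $\partial_iC(q)$. Here $b\,\partial_i^2C$ is the variance of a sign, so it is at most $1$. Also $C(0)=b\ln n!$.

For (b), take $C(q)=\E\,V(\Phi,q+bg)$, where $g$ is a standard Gaussian vector and $b=2/s$. Jensen's inequality gives $C(q)\ge V(\Phi,q)$. The bound on the expected maximum of $n!$ Gaussians of variance $d$ gives $C(0)\le b\sqrt{2d\ln n!}$. If $z\in\Phi$ maximizes $\ip{q+bg}z$, then $\partial_iC=\E z_i$, and integration by parts gives $\partial_i^2C=\E[g_iz_i]/b\le1/b$. Post the average of $\lceil25/s^2\rceil$ independent samples of $z_i$. Its mean absolute error is at most $s/5$.

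It suffices to sample $g$ to polynomially many bits. Rounding changes $z$ only if $q+bg$ is very close to one of at most $3^d$ hyperplanes, so its effect on the mean error can be made less than $s/20$. The fee $s/2$ then covers, in expectation, both the error and the term $1/(2b)=s/4$.

\paragraph{Proof of Lemma \ref{embed}}
Let $D=mQ$ and $\rho=1/Q$. Let $y^*$ be the lexicographically first maximizer of $\ip{E^*q}y$ over $M$, and put $Z=E(y^*)$. By (\ref{pullback}), $\ip qZ=V(E(M),q)$. Let $f$ be the density of $Z$ with respect to the uniform measure on $\pmo^D$. By the Cauchy--Schwarz inequality, $\Pr[\ip qZ>\theta]\le\sqrt\eta\,\|f\|_2$. So it suffices to show that $\|f\|_2^2\le4$.

Let $f_\pi$ be the conditional density of $Z$ given $\pi$, and let $S_\pi=\{(x,\pi(x)):x\in[m]\}$. Given $\pi$, the vector $y^*$ depends only on the signs $w$ in $S_\pi$. Outside $S_\pi$ the vector $Z$ agrees with $w$, whose signs there are uniform and independent of the others. Hence $f_\pi$ depends only on the coordinates in $S_\pi$. Also, $E(y)$ is uniform for each fixed $y$, and $Z$ is one of the $|M|$ vectors $E(y)$. Hence $0\le f_\pi\le|M|\le2^Q$.

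Consider the Fourier coefficients of $f=\E_\pi f_\pi$. For a set $W$ of coordinates, $\widehat{f_\pi}(W)=0$ unless $W\subseteq S_\pi$, and $\Pr[W\subseteq S_\pi]\le\rho^{|W|}$. By the Cauchy--Schwarz inequality,
\[
\widehat f(W)^2=\Big(\E_\pi\big[\mathbf 1\{W\subseteq S_\pi\}\,\widehat{f_\pi}(W)\big]\Big)^2\le\rho^{|W|}\,\E_\pi\widehat{f_\pi}(W)^2 .
\]
Bonami's hypercontractive inequality \cite[Chapter 9]{OD} states that $\sum_W\rho^{|W|}\widehat g(W)^2\le\|g\|_{1+\rho}^2$ for every real function $g$ on the cube and every $\rho\in[0,1]$. Since $f_\pi$ has mean $1$, we have $\|f_\pi\|_{1+\rho}^{1+\rho}\le(2^Q)^\rho=2$. Summing over $W$,
\[
\|f\|_2^2\le\E_\pi\|f_\pi\|_{1+\rho}^2\le2^{2/(1+\rho)}\le4 .
\]

\paragraph{Proof of Lemma \ref{table}}
First fix $q$, and put $\eta=1/(16|\Sigma|^2)$. Let $\theta$ be the largest number such that more than a fraction $\eta$ of the vectors $z\in\pmo^D$ satisfy $\ip qz\ge\theta$. Then at most a fraction $\eta$ satisfy $\ip qz>\theta$. We have
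\[
\Pr[V(B,q)<\theta]\le(1-\eta)^{48D^2|\Sigma|^2}\le e^{-3D^2}\le8^{-D^2}.
\]
By Lemma~\ref{embed}, each symbol independently satisfies $V(E_a(M),q)>\theta$ with probability at most $1/(2|\Sigma|)$. The probability that at least $L=3D^2$ symbols do so is at most
\[
|\Sigma|^L(2|\Sigma|)^{-L}=8^{-D^2}.
\]
So the conclusion fails for this $q$ with probability at most $2\cdot8^{-D^2}$.

Whether it fails depends on $q$ only through the weak order that $q$ induces on $\pmo^D$. This order is determined by the signs of $\ip qv$ for nonzero $v\in\{-1,0,1\}^D$, that is, by the position of $q$ relative to $K=(3^D-1)/2$ hyperplanes. An arrangement of $K$ hyperplanes in $\R^D$ has at most $\sum_{r\le D}2^r\binom Kr\le(2K+1)^D=3^{D^2}$ faces of all dimensions. The total failure probability is therefore at most $2(3/8)^{D^2}\le2^{-D}$.

\paragraph{Proof of Lemma \ref{pv}}
There are $\kappa^\nu$ monomials in $Z_0,\dots,Z_{\nu-1}$ with all individual degrees less than $\kappa$. This number is polynomial in $J$ and exceeds $|\cL|$. By solving a linear system over $\F$, find a nonzero combination $P$ of these monomials that vanishes on $\cL$.

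If $c_j(u)\in\cL$ for more than $R$ values of $j$, then $P(u^{[0]}(Y),\dots,u^{[\nu-1]}(Y))$ has more than $R$ roots and degree at most $\nu(\kappa-1)^2<R$. So it is the zero polynomial. Reducing modulo $I$, we see that $u$, as an element of the field $\F[Y]/(I)$, is a root of
\[
P^*(Z)=P\big(Z,Z^\kappa,\dots,Z^{\kappa^{\nu-1}}\big).
\]
Distinct monomials of $P$ give distinct powers of $Z$, so $P^*$ is nonzero, and its degree is less than $\kappa^\nu$. The field has characteristic $2$ and $2^\lambda$ elements. Berlekamp's algorithm \cite{Berlekamp} therefore lists the roots of $P^*$ in deterministic time polynomial in $\kappa^\nu$ and $\lambda$.

\paragraph{Proof of Theorem \ref{converse}}
Let the list have $K$ orders, and let $H_t=(i_1,\xi_1,\dots,i_{t-1},\xi_{t-1},i_t)$. First consider the prices $p_t=\E[\phi_{i_t}(\sigma)\mid H_t]$. Fix a value of $H_t$, and let $\iota$ be the mutual information, in nats, between $\sigma$ and $\xi_t$ given that value. The conditional mean of $\xi_t(\phi_{i_t}(\sigma)-p_t)$ is the difference between the means of $\xi_t\phi_{i_t}(\sigma)$ under the joint law and under the product of its marginals. By Pinsker's inequality it is at most
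\[
\sqrt{2\iota}\le\frac s2+\frac\iota s .
\]
By the chain rule, the expected values of $\iota$ over all rounds sum to at most the entropy of $\sigma$. So these prices have expected loss at most $(\ln n!)/s$.

Impagliazzo and Luby \cite{IL} proved the following. If one-way functions do not exist, then for every efficiently computable family $F$ and every inverse polynomial $\delta$ there is an efficient algorithm $\mathcal{A}$ such that, for infinitely many $n$ and uniform $x$, the pairs $(x,F(x))$ and $(\mathcal{A}(F(x)),F(x))$ are within statistical distance $\delta$. Apply this with $\delta=1/(4K)$ to the function that maps a round $t$ and the coins of the sampler to $(t,H_t)$.

In round $t$, run $\mathcal{A}$ on $(t,H_t)$ independently $4K^2$ times. From each output compute the sampled outcome $\sigma'$, and post the average $\hat p_t$ of the values $\phi_{i_t}(\sigma')$. The sampling error has mean at most $1/(2K)$ in each round. The mean biases of the $K$ rounds sum to at most $2K\delta=1/2$. Hence $\sum_t\E|\hat p_t-p_t|\le1$, and the expected loss increases by at most $1$.

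\end{document}
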